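\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\emb}{\hookrightarrow}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Seeger-Trebels embedding theorems]
{An elementary proof of the\\ Seeger-Trebels embedding theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seeger and Trebels determined when a Besov space and a Triebel-Lizorkin
space, both built on Lorentz spaces, embed into one another. We give a
short, self-contained proof of necessity and sufficiency for the whole
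range of parameters. It needs no interpolation theory, duality, maximal
inequalities, local means or wavelets.
\end{abstract}
\subjclass[2020]{46E35, 46E30, 42B35}
\keywords{Lorentz spaces, Besov spaces, Triebel-Lizorkin spaces,
Jawerth-Franke embeddings, rearrangements}
\maketitle

\section{Introduction}
This note concerns Besov and Triebel-Lizorkin spaces on $\R^d$ in which
size is measured in a Lorentz space $L^{p,r}$. We follow the notation of
\cite{ST}. Thus $\beta_0$ is a smooth function which equals $1$ on
$\{|\xi|\le 3/2\}$ and vanishes on $\{|\xi|\ge 7/4\}$,
$\beta_k=\beta_0(2^{-k}\cdot)-\beta_0(2^{1-k}\cdot)$ for $k\ge1$, and
$\La_k$ is the Fourier multiplier with symbol $\beta_k$, where
$\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. For a sequence of functions
$g=\{g_k\}$ put
\[
\|g\|_{\ell^q(L^{p,r})}=\Big(\sum_k\|g_k\|_{p,r}^q\Big)^{1/q},\qquad
\|g\|_{L^{p,r}(\ell^q)}=\Big\|\Big(\sum_k|g_k|^q\Big)^{1/q}\Big\|_{p,r},
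\]
with suprema if $q=\infty$. The spaces $B^s_q[L^{p,r}]$ and
$F^s_q[L^{p,r}]$ consist of the $f\in\cS'$ for which
$\{2^{ks}\La_kf\}_{k\ge0}$ lies in $\ell^q(L^{p,r})$ and in
$L^{p,r}(\ell^q)$, respectively, and they carry the induced quasi-norms.

Throughout, $s_0,s_1\in\R$, $0<p_0,p_1<\infty$ and
$0<q_0,q_1,r_0,r_1\le\infty$, and $\emb$ denotes a continuous inclusion.
We shall prove the two main results of Seeger and Trebels \cite{ST}.

\begin{theorem}\label{BF}
For $B^{s_0}_{q_0}[L^{p_0,r_0}]\emb F^{s_1}_{q_1}[L^{p_1,r_1}]$ it is
necessary and sufficient that the parameters fall under one of these cases:

(i) $s_0-s_1>d/p_0-d/p_1>0$;

(ii) $s_0>s_1$, $p_0=p_1$, $r_0\le r_1$;

(iii) $s_0-s_1=d/p_0-d/p_1>0$, $q_0\le r_1$;

(iv) $s_0=s_1$, $p_0=p_1\ne q_1$, $r_0\le r_1$, $q_0\le\min\{p_1,q_1,r_1\}$;

(v) $s_0=s_1$, $p_0=p_1=q_1\ge r_0$, $r_0\le r_1$, $q_0\le\min\{p_1,r_1\}$;

(vi) $s_0=s_1$, $p_0=p_1=q_1<r_0\le r_1$, $q_0<p_1$.
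\end{theorem}

\begin{theorem}\label{FB}
For $F^{s_0}_{q_0}[L^{p_0,r_0}]\emb B^{s_1}_{q_1}[L^{p_1,r_1}]$ it is
necessary and sufficient that the parameters fall under one of these cases:

(i) $s_0-s_1>d/p_0-d/p_1>0$;

(ii) $s_0>s_1$, $p_0=p_1$, $r_0\le r_1$;

(iii) $s_0-s_1=d/p_0-d/p_1>0$, $r_0\le q_1$;

(iv) $s_0=s_1$, $p_0=p_1\ne q_0$, $r_0\le r_1$, $q_1\ge\max\{p_0,q_0,r_0\}$;

(v) $s_0=s_1$, $p_0=p_1=q_0\le r_1$, $r_0\le r_1$, $q_1\ge\max\{p_0,r_0\}$;

(vi) $s_0=s_1$, $p_0=p_1=q_0>r_1\ge r_0$, $q_1>p_0$.
\end{theorem}

The two theorems will be treated together. For $i=0,1$ let $X_i$ be either
$B^{s_i}_{q_i}[L^{p_i,r_i}]$ or $F^{s_i}_{q_i}[L^{p_i,r_i}]$, and let $Y_i$
be the associated space of sequences, so that
$\|f\|_{X_i}=\|\{2^{ks_i}\La_kf\}\|_{Y_i}$. Put
\[
\rho_i=q_i\ \text{ if $X_i$ is a $B$-space},\qquad
\rho_i=r_i\ \text{ if $X_i$ is an $F$-space}.
\]
In both theorems the last condition in (iii) then reads $\rho_0\le\rho_1$.
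The union of the cases (iv)--(vi) is described by $s_0=s_1$, $p_0=p_1=p$ and
\begin{align}
&r_0\le r_1,\qquad q_0\le\min\{p,q_1,r_1\},
&&r_0\le p\ \text{ if }q_0=q_1=p,\label{condBF}\\
&r_0\le r_1,\qquad q_1\ge\max\{p,q_0,r_0\},
&&r_1\ge p\ \text{ if }q_0=q_1=p,\label{condFB}
\end{align}
for Theorem \ref{BF} and Theorem \ref{FB}, respectively.

The proof of necessity in \cite{ST} relies on a Lorentz version of the
characterization by local means, and most of its examples require estimates
for error terms. The proof of sufficiency uses the maximal inequalities of
Peetre and Fefferman-Stein, real interpolation, duality, and an extension of
the $p$-triangle inequality from \cite{STW}. The two parts (iii) have
separate proofs. Three observations let us dispense with all of this.

First, when $s_0=s_1$ and $p_0=p_1$, modulation and dilation turn an
embedding $X_0\emb X_1$ into the inequality $\|g\|_{Y_1}\lc\|g\|_{Y_0}$ for
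arbitrary step functions. It can then be tested on the cyclic shifts of one
vector. Second, one comparison lemma for monotone functions, applied to
rearrangements and to distribution functions, gives every inequality we need
between $\ell^q(L^{p,r})$ and $L^{p,r}(\ell^q)$, in both directions. Third,
in case (iii) the weighted matrix of the values $(\La_kf)^*(c2^{-nd})$ has a
majorant of the form $2^{-\eps|k-n|}(\alpha_k+\alpha_n)$. A $B$-norm is
estimated by summing first in $n$, and an $F$-norm by summing first in $k$.
Since the majorant is symmetric, one argument proves both parts (iii).

\begin{remark}
For Lebesgue spaces, parts (iii) are due to Franke \cite{Fr} and Jawerth
\cite{Ja}. The idea of proving them by rearrangements is Vyb\'iral's
\cite{Vy}. Gon\c calves, Kempka and Vyb\'iral \cite{GKV} removed duality from
his proof of Franke's embedding by passing to a sum of rearrangements. We use
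both ideas. These two papers work with sequence spaces, which are reached
through a wavelet or atomic decomposition. In place of that step we use
Lemma \ref{flat}, a simple inequality of Remez type (see \cite{TT} for such
inequalities and their relation to Nikol'skii's). Its proof follows a
familiar pattern, cf.\ \cite[\S\S1.3, 1.4]{Tr}. Byeon, Kim and Oh \cite{BKO}
obtain homogeneous versions of parts (iii) by real interpolation of other
Sobolev embeddings, for $p_i>1$ and $q_i,r_i\ge1$.
\end{remark}

\begin{remark}
The inequalities behind (iv)--(vi) are known in substance. They belong to the
theory of lattice convexity and concavity of Lorentz spaces \cite{Cr, KM};
see also \cite{CD} for comparisons with disjoint sums, and Mandel \cite{Ma}
for a treatment of Minkowski's inequality and its reverse in $L^{p,r}$ by
interpolation. Dilates and lacunary sums are customary test functions
\cite{SiT, ST}. Permuting the harmonic sequence is the textbook way of showing
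that $L^{1,\infty}$ is not normable, cf.\ the exercises to \cite[\S1.1]{Gr}.
None of the results mentioned in these two remarks is assumed below.
\end{remark}

\noindent{\it This paper.}
Section \ref{background} lists the textbook facts we use and proves two
elementary lemmas. The test functions are in \S\ref{necessity}. Sufficiency
of (iv)--(vi) is shown in \S\ref{sequences} and sufficiency of (iii) in
\S\ref{JF}. The pieces are put together in \S\ref{completion}. Implicit
constants never depend on the functions involved or on their number.

\section{Background on Lorentz spaces}\label{background}

\subsection{\it Rearrangements and distribution functions}
For the facts in this subsection see \cite[ch.\ 2]{BS} and
\cite[\S1.4]{Gr}. Let $\mu_g(t)=|\{x:|g(x)|>t\}|$, let
$g^*(t)=\inf\{\lambda:\mu_g(\lambda)\le t\}$, and write $L^r_*$ for
$L^r((0,\infty),dt/t)$. For $0<p<\infty$, $0<r\le\infty$ the Lorentz
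quasi-norm is, up to an irrelevant normalization,
\begin{equation}\label{norm}
\|g\|_{p,r}=\|t^{1/p}g^*(t)\|_{L^r_*}=p^{1/r}\|t\,\mu_g(t)^{1/p}\|_{L^r_*}.
\end{equation}
One has $L^{p,p}=L^p$, $L^{p,r_0}\emb L^{p,r_1}$ for $r_0\le r_1$, and
$\|g(\lambda\cdot)\|_{p,r}=\lambda^{-d/p}\|g\|_{p,r}$. Also
$(|g|^q)^*=(g^*)^q$ and $\mu_{|g|^q}(t)=\mu_g(t^{1/q})$. The maps
$|g|\mapsto g^*$ and $|g|\mapsto\mu_g$ preserve order and increasing limits.
Both $g^*$ and $\mu_g$ have integral $\|g\|_1$, and
\begin{equation}\label{heads}
\int_0^tg^*=\sup_{|E|\le t}\int_E|g|,\qquad
\int_0^t\mu_g=\int_{\R^d}\min\{|g|,t\}.
\end{equation}
Note that both right hand sides are subadditive in $g$.

\subsection{\it Two elementary lemmas}
Let $h:(0,\infty)\to[0,\infty]$ be monotone, let $\theta\in\R$, and let
$\{t_n\}_{n\in\Z}$ be a fixed positive geometric progression with ratio
different from $1$. Comparing $h$ between consecutive points with its values
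at these points gives
\begin{equation}\label{discrete}
\|t^\theta h(t)\|_{L^r_*}\approx\|t_n^\theta h(t_n)\|_{\ell^r_n}.
\end{equation}
The subscript in $\ell^r_n$ names the variable of summation.

\begin{lemma}\label{matrix}
Let $\eps>0$, $0<u,\rho\le\infty$, $\alpha_k\ge0$, and suppose that
\[
0\le b_{k,n}\le 2^{-\eps|k-n|}(\alpha_k+\alpha_n),\qquad k,n\in\Z.
\]
Then $\|b\|_{\ell^\rho_k(\ell^u_n)}\lc\|\alpha\|_{\ell^\rho}$ and
$\|b\|_{\ell^\rho_n(\ell^u_k)}\lc\|\alpha\|_{\ell^\rho}$.
\end{lemma}

\begin{proof}
By symmetry we need only prove the first bound. Put
$\gamma_k=\sup_n2^{-\eps|k-n|/2}\alpha_n$. Then
$b_{k,n}\le 2\cdot2^{-\eps|k-n|/2}\gamma_k$, so that
$\|b_{k,n}\|_{\ell^u_n}\lc\gamma_k$. Bounding the supremum in $\gamma_k$ by
the $\ell^\rho_n$ norm and summing first in $k$, we get
$\|\gamma\|_{\ell^\rho}\lc\|\alpha\|_{\ell^\rho}$.
\end{proof}

\begin{lemma}\label{compare}
Let $h_1,h_2\ge0$ be nonincreasing functions on $(0,\infty)$ with the same
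finite integral, and suppose that $\int_0^th_1\le\int_0^th_2$ for all $t>0$.
Then, for $0<r\le\infty$,
\[
\|t^\theta h_1\|_{L^r_*}\lc\|t^\theta h_2\|_{L^r_*}\ \text{ if }\theta<1,\qquad
\|t^\theta h_2\|_{L^r_*}\lc\|t^\theta h_1\|_{L^r_*}\ \text{ if }\theta>1.
\]
\end{lemma}

\begin{proof}
Let $I(t)=(0,t)$ if $\theta<1$ and $I(t)=(t,\infty)$ if $\theta>1$. The
hypotheses imply $\int_t^\infty h_2\le\int_t^\infty h_1$. Hence both claims
follow from Hardy's inequality for nonincreasing $h\ge0$, in the form
\[
\Big\|t^{\theta-1}\int_{I(t)}h\Big\|_{L^r_*}\approx\|t^\theta h(t)\|_{L^r_*}.
\]
Here the lower bound holds because $\int_{I(t)}h\ge t\,h(2t)$. For the upper
bound, splitting $I(2^n)$ into the intervals $(2^k,2^{k+1})$ gives
\[
2^{n(\theta-1)}\int_{I(2^n)}h\le\sum_{k\in\Z}2^{-|\theta-1||k-n|}\,2^{k\theta}h(2^k),
\]
and we apply Lemma \ref{matrix} and \eqref{discrete}.
\end{proof}

\section{Necessity of the conditions}\label{necessity}
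In this section we assume that $X_0\emb X_1$.

\subsection{\it Test functions}\label{tests}
Let $k\ge1$. On the annulus $\frac78\le2^{-k}|\xi|\le\frac32$ we have
$\beta_k=1$ and $\beta_j=0$ for $j\ne k$. Therefore, if
$g_1,\dots,g_N\in\cS$ and the spectrum of $g_k$ (the support of
$\widehat{g_k}$) lies in $\{|\xi|\le2^{k-3}\}$, then
\begin{equation}\label{modulate}
f(x)=\sum_{k=1}^Ne^{i2^kx_1}g_k(x)\quad\text{satisfies}\quad
|\La_kf|=|g_k|,\quad 1\le k\le N,
\end{equation}
and $\La_kf=0$ for all other $k$. Every test function will be of this form.

Fix $\eta\in\cS$ such that $\eta(0)=1$ and $\widehat\eta$ is nonnegative and
supported in $\{|\xi|\le1/8\}$. Then $|\eta|\le1$, and
$|\eta(x)|\ge\cos(1/8)$ for $|x|\le1$.

\subsection{\it The condition $s_0-s_1\ge d/p_0-d/p_1\ge0$}\label{scaling}
Take a single nonzero term $g_k=\eta(\lambda\cdot)$, with $0<\lambda\le2^k$.
Then
\[
2^{ks_1}\lambda^{-d/p_1}\lc2^{ks_0}\lambda^{-d/p_0}.
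\]
Letting $\lambda\to0$ with $k=1$ gives $p_0\le p_1$. Letting
$\lambda=2^k\to\infty$ gives $s_0-s_1\ge d/p_0-d/p_1$.

\subsection{\it The condition $\rho_0\le\rho_1$ when $s_0-s_1=d/p_0-d/p_1$}\label{critical}
Let $(s,p,q,r)$ be the parameters of either space. The functions
$g_k=2^{k(d/p-s)}\eta(2^k\cdot)$, $1\le k\le N$, are the same for both. Since
$2^{ks}\|g_k\|_{p,r}=\|\eta\|_{p,r}$, the $B^s_q[L^{p,r}]$ norm of $f$ is
comparable to $N^{1/q}$. The $F^s_q[L^{p,r}]$ norm is $\|G\|_{p,r}$, where
$G(x)$ is the $\ell^q$ norm of $\{2^{kd/p}\eta(2^kx)\}_{k=1}^N$. We have
\[
G(x)\approx\min\{2^N,|x|^{-1}\}^{d/p}\ \text{ for }|x|\le\tfrac12,\qquad
G(x)\lc|x|^{-2d/p}\ \text{ for }|x|>\tfrac12.
\]
Indeed, the upper bounds follow from $|\eta(y)|\lc\min\{1,|y|^{-2d/p}\}$ by
summing geometric series, and the lower bound comes from the largest $k\le N$
with $2^k|x|\le1$. Consequently
\[
t^{1/p}G^*(t)\lc\min\{2^{Nd}t,\,1,\,t^{-1}\}^{1/p},
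\]
and the reverse bound holds for $t$ less than the volume of
$\{|x|\le\frac12\}$. Thus $\|G\|_{p,r}\approx N^{1/r}$. In all cases
$\|f\|_{X_i}\approx N^{1/\rho_i}$, and therefore $\rho_0\le\rho_1$.

\subsection{\it The case $p_0=p_1=p$}\label{equalp}
By a step function we mean a finite linear combination of indicator functions
of cubes.

\begin{lemma}\label{transfer}
Let $g=\{g_k\}_{k=1}^N$ consist of step functions. If $s_0=s_1$, or if $N=1$,
then $\|g\|_{Y_1}\lc\|g\|_{Y_0}$.
\end{lemma}

\begin{proof}
For Schwartz functions $g_k$ with spectrum in $\{|\xi|\le1/4\}$ the inequality
follows from \eqref{modulate}, applied to $2^{-ks_0}g_k$. A common dilation of
the $g_k$ multiplies both sides by the same factor. So the inequality holds
for all Schwartz functions with compact spectrum.

For step functions, define such Schwartz functions $g_k^\nu$, $\nu\ge0$, by
$\widehat{g_k^\nu}=\beta_0(2^{-\nu}\cdot)\widehat{g_k}$. As $\nu\to\infty$ they
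tend to $g_k$ almost everywhere, and $|g_k^\nu(x)|\le C_g(1+|x|)^{-2d/p}$
uniformly in $\nu$. By dominated convergence, $\mu_{g_k-g_k^\nu}(t)\to0$ for
each $t>0$. Dominated convergence in \eqref{norm} then gives
$\|g_k-g_k^\nu\|_{p,r}\to0$ for $r<\infty$, and hence also for $r=\infty$.
The constants in the quasi-triangle inequalities of $Y_0$, $Y_1$ do not depend
on $N$, so
\[
\|g\|_{Y_1}\lc\limsup_{\nu}\|g^\nu\|_{Y_1}\lc\limsup_\nu\|g^\nu\|_{Y_0}\lc\|g\|_{Y_0}.
\qedhere
\]
\end{proof}

Now let $N\ge2$, let $Q_1,\dots,Q_N$ be disjoint unit cubes, and let
$a\in\R^N$. Reading the subscripts of $a$ modulo $N$, put
\[
g_k=\sum_{j=1}^Na_{j+k}\mathbf 1_{Q_j},\qquad1\le k\le N.
\]
The $g_k$ have the same distribution, and at each point of $\bigcup_jQ_j$
their values are a permutation of $a$. Hence
\[
\|g\|_{\ell^q(L^{p,r})}=N^{1/q}\|g_1\|_{p,r},\qquad
\|g\|_{L^{p,r}(\ell^q)}\approx N^{1/p}\|a\|_{\ell^q}.
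\]
If $a_j=j^{-1/p}$ then $g_1^*(t)\approx(1+t)^{-1/p}\mathbf 1_{(0,N)}(t)$, so
$\|g_1\|_{p,r}\approx(\log N)^{1/r}$. Lemma \ref{transfer}, applied to the
single function $g_1$, shows that $r_0\le r_1$.

If moreover $s_0=s_1$, we apply the lemma to the whole sequence $g$, for three
choices of $a$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&\|g\|_{\ell^q(L^{p,r})}\approx&\|g\|_{L^{p,r}(\ell^q)}\approx\\ \hline
a=(1,\dots,1)&N^{1/p+1/q}&N^{1/p+1/q}\\
a=(1,0,\dots,0)&N^{1/q}&N^{1/p}\\
a_j=j^{-1/p},\ \text{for }q=p&N^{1/p}(\log N)^{1/r}&N^{1/p}(\log N)^{1/p}
\end{array}
\]
Let $N\to\infty$. The first row gives $q_0\le q_1$. The second gives
$q_0\le p$ in Theorem \ref{BF} and $q_1\ge p$ in Theorem \ref{FB}. When
$q_0=q_1=p$, the third gives $r_0\le p$ in Theorem \ref{BF} and $r_1\ge p$ in
Theorem \ref{FB}.

\section{Embeddings for sequences of functions}\label{sequences}
Fix $0<p<\infty$.

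\begin{proposition}\label{seqprop}
(a) If \eqref{condBF} holds then
$\ell^{q_0}(L^{p,r_0})\emb L^{p,r_1}(\ell^{q_1})$.

(b) If \eqref{condFB} holds then
$L^{p,r_0}(\ell^{q_0})\emb\ell^{q_1}(L^{p,r_1})$.
\end{proposition}

For the proof we compare $\|g\|_{L^{p,r}(\ell^q)}$ with
\[
R_{q,r}(g)=\Big\|t^{1/p}\Big(\sum_kg_k^*(t)^q\Big)^{1/q}\Big\|_{L^r_*},\qquad
D_r(g)=\Big\|t\Big(\sum_k\mu_{g_k}(t)\Big)^{1/p}\Big\|_{L^r_*}.
\]
These correspond to the two extreme ways of placing the $g_k$: rearranged on
top of one another, or moved to disjoint sets. By \eqref{norm} and Minkowski's
inequality for $L^r_*$,
\begin{equation}\label{mink}
\begin{aligned}
R_{q,r}(g)&\lc\|g\|_{\ell^q(L^{p,r})}\ \text{ if }q\le r,\qquad&
\|g\|_{\ell^q(L^{p,r})}&\lc R_{q,r}(g)\ \text{ if }q\ge r,\\
D_r(g)&\lc\|g\|_{\ell^p(L^{p,r})}\ \text{ if }p\le r,&
\|g\|_{\ell^p(L^{p,r})}&\lc D_r(g)\ \text{ if }p\ge r.
\end{aligned}
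\end{equation}

\begin{lemma}\label{between}
For $0<q,r\le\infty$,
\begin{align}
D_r(g)&\lc\|g\|_{L^{p,r}(\ell^q)}\lc R_{q,r}(g)&&\text{if }q<p,\label{smallq}\\
R_{q,r}(g)&\lc\|g\|_{L^{p,r}(\ell^q)}\lc D_r(g)&&\text{if }q>p.\label{largeq}
\end{align}
\end{lemma}

\begin{proof}
Let $G(x)=\|g_k(x)\|_{\ell^q_k}$. If $q=\infty$, then \eqref{largeq} follows
from $g_k^*\le G^*$ and $\mu_G\le\sum_k\mu_{g_k}$.

Let $q<\infty$. Replacing $g_k$ by $|g_k|^q$ and $(p,q,r)$ by $(p/q,1,r/q)$
raises each of the three quantities to the power $q$, up to a constant factor.
We may thus assume that $q=1$, $p\neq1$, $g_k\ge0$ and $G=\sum_kg_k$. By
monotone convergence we may also assume that the $g_k$ are integrable and
finite in number. The subadditivity in \eqref{heads} gives
\[
\int_0^tG^*\le\int_0^t\sum_kg_k^*,\qquad
\int_0^t\mu_G\le\int_0^t\sum_k\mu_{g_k},
\]
and for $t=\infty$ all four integrals equal $\|G\|_1$. Lemma \ref{compare},
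applied to the first pair with $\theta=1/p$, yields the two inequalities
involving $R_{1,r}$. Applied to the second pair with $\theta=p$, and with $r/p$
in place of $r$, it yields the $p$th powers of the two inequalities involving
$D_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{seqprop}]
If $q_0=q_1=p$, then $r_0\le p\le r_1$ in both parts, and both embeddings
factor through $\ell^p(L^p)=L^p(\ell^p)$. Otherwise we combine Lemma
\ref{between} with \eqref{mink}. In (a) we have $q_0\le r_1$, and so
\begin{align*}
\|g\|_{L^{p,r_1}(\ell^{q_0})}&\lc R_{q_0,r_1}(g)\lc\|g\|_{\ell^{q_0}(L^{p,r_1})}
&&\text{if }q_0<p,\\
\|g\|_{L^{p,r_1}(\ell^{q_1})}&\lc D_{r_1}(g)\lc\|g\|_{\ell^{q_0}(L^{p,r_1})}
&&\text{if }q_0=p<q_1.
\end{align*}
In (b) we have $q_1\ge r_0$, and so
\begin{align*}
\|g\|_{\ell^{q_1}(L^{p,r_0})}&\lc R_{q_1,r_0}(g)\lc\|g\|_{L^{p,r_0}(\ell^{q_1})}
&&\text{if }q_1>p,\\
\|g\|_{\ell^{q_1}(L^{p,r_0})}&\lc D_{r_0}(g)\lc\|g\|_{L^{p,r_0}(\ell^{q_0})}
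&&\text{if }q_1=p>q_0.
\end{align*}
The assertions follow, since $\ell^{q_0}\emb\ell^{q_1}$ and
$L^{p,r_0}\emb L^{p,r_1}$.
\end{proof}

\section{The Jawerth-Franke embeddings}\label{JF}
We use only one property of $\La_kf$: its rearrangement is essentially constant
for $t\lc2^{-kd}$.

\begin{lemma}\label{flat}
There is a constant $c=c(d)>0$ such that every $g\in\cS'$ with spectrum in
$\{|\xi|\le2^{k+1}\}$ satisfies $\|g\|_\infty\le2g^*(c2^{-kd})$.
\end{lemma}

\begin{proof}
By dilation we may take $k=0$. The function $g$ is smooth, and it and its
derivatives grow at most polynomially. Hence, for $0<\delta\le1$ and $\eta$ as
in \S\ref{tests}, $v=\eta(\delta\cdot)g$ is a Schwartz function with spectrum
in $\{|\xi|\le3\}$. Put $M=\max|v|$. Fix $\phi\in\cS$ with $\widehat\phi=1$ on
$\{|\xi|\le3\}$. Then $v=\phi*v$, so $|\nabla v|\le CM$ with
$C=\|\nabla\phi\|_1$.

If $M>0$, it follows that $|g|\ge|v|>M/2$ on the open ball of radius $1/(2C)$
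about a maximum point of $|v|$. Let $c$ be half the volume of this ball. Then
$M\le2g^*(c)$, and we let $\delta\to0$.
\end{proof}

\begin{proposition}\label{JFprop}
If $s_0-s_1=d/p_0-d/p_1>0$ and $\rho_0\le\rho_1$, then $X_0\emb X_1$.
\end{proposition}

\begin{proof}
Let $f\in X_0$ and $t_n=c2^{-nd}$, with $c$ from Lemma \ref{flat}. For $k\ge0$
and $n\in\Z$ put
\[
a_{k,n}=2^{ks_0}t_n^{1/p_0}(\La_kf)^*(t_n),\qquad
b_{k,n}=2^{ks_1}t_n^{1/p_1}(\La_kf)^*(t_n),
\]
and let $a_{k,n}=b_{k,n}=0$ for $k<0$. There is a nonnegative sequence $\alpha$
with
\begin{equation}\label{alpha}
a_{k,n}\le\alpha_k+\alpha_n,\qquad\|\alpha\|_{\ell^{\rho_0}}\lc\|f\|_{X_0}.
\end{equation}
Indeed, by \eqref{discrete} we can take $\alpha_k=\sup_na_{k,n}$ if $X_0$ is a
$B$-space, and $\alpha_n=t_n^{1/p_0}G^*(t_n)$ with $G=\sup_k2^{ks_0}|\La_kf|$
if $X_0$ is an $F$-space.

For $n\le k$ we use the relation between the exponents, which gives
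\[
b_{k,n}\approx2^{-(k-n)(s_0-s_1)}a_{k,n}.
\]
For $n>k$ we use Lemma \ref{flat}, which gives
$(\La_kf)^*(t_n)\le2(\La_kf)^*(t_k)$ and hence
\[
b_{k,n}\lc2^{-(n-k)d/p_1}b_{k,k}\approx2^{-(n-k)d/p_1}a_{k,k}.
\]
With $\eps=\min\{s_0-s_1,d/p_1\}>0$ we conclude that, for all $k$ and $n$,
\begin{equation}\label{decay}
b_{k,n}\lc2^{-\eps|k-n|}(\alpha_k+\alpha_n).
\end{equation}

If $X_1$ is a $B$-space, then
$\|f\|_{X_1}\approx\|b\|_{\ell^{\rho_1}_k(\ell^{r_1}_n)}$ by \eqref{discrete}.
If $X_1$ is an $F$-space, choose $0<u<\min\{p_1,q_1\}$. Then, by
\eqref{smallq} and \eqref{discrete},
\[
\|f\|_{X_1}\le\|\{2^{ks_1}\La_kf\}\|_{L^{p_1,r_1}(\ell^u)}
\lc\|b\|_{\ell^{\rho_1}_n(\ell^u_k)}.
\]
In either case \eqref{decay}, Lemma \ref{matrix} and \eqref{alpha} give
\[
\|f\|_{X_1}\lc\|\alpha\|_{\ell^{\rho_1}}\le\|\alpha\|_{\ell^{\rho_0}}\lc\|f\|_{X_0}.
\qedhere
\]
\end{proof}

\section{Completion of the proofs of Theorems \ref{BF} and \ref{FB}}\label{completion}

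\subsection*{\it Necessity}
Suppose that the embedding holds. By \S\ref{scaling},
$s_0-s_1\ge d/p_0-d/p_1\ge0$. If $p_0<p_1$, then either (i) holds, or
\S\ref{critical} applies and gives (iii). If $p_0=p_1$, then $r_0\le r_1$ by
\S\ref{equalp}, which is (ii) when $s_0>s_1$. When $p_0=p_1$ and $s_0=s_1$, the
inequality $\rho_0\le\rho_1$ from \S\ref{critical} and the conditions from
\S\ref{equalp} make up \eqref{condBF} in Theorem \ref{BF} and \eqref{condFB} in
Theorem \ref{FB}. So one of (iv)--(vi) holds.

\subsection*{\it Sufficiency}
Cases (iv)--(vi) follow from Proposition \ref{seqprop} with
$g_k=2^{ks_0}\La_kf$, and case (iii) from Proposition \ref{JFprop}. In cases (i)
and (ii) put $s=s_1+d/p_0-d/p_1$, so that $s<s_0$, and choose
$0<u<\min\{p_1,q_1,r_1\}$. Since $2^{ks_0}\|\La_kf\|_{p_0,r_0}\le\|f\|_{X_0}$
for every $k$, summing a geometric series shows that
\[
X_0\emb B^s_u[L^{p_0,r_0}].
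\]
In case (i) the space on the right embeds into $X_1$ by Proposition
\ref{JFprop}. In case (ii) it equals $B^{s_1}_u[L^{p_1,r_0}]$. It then embeds
into $X_1$ by Proposition \ref{seqprop}(a) if $X_1$ is an $F$-space, and because
$u\le q_1$ and $r_0\le r_1$ if $X_1$ is a $B$-space. \qed

\begin{remark}
The argument also covers two spaces of the same type, and so recovers
\cite[Theorems 1.5 and 1.6]{ST}. The only change occurs for $s_0=s_1$,
$p_0=p_1$. There \S\ref{equalp} shows that $r_0\le r_1$ and $q_0\le q_1$ are
necessary, and these two conditions are plainly sufficient.
\end{remark}

\end{document}
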